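\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct count of the tiles of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent A short self-contained proof, using neither entropy nor the Moon--Moser theorem, is given for the theorem of Benjamini, Kozma and Tzalik that $[n]^d$ contains $3^{n^d/3\pm o(n^d)}$ tiles of $\Z^d$.
\end{abstract}

\section{Introduction}

Call $S\subseteq\Z^d$ a \emph{tile} if, for some $T\subseteq\Z^d$, the translates $S+z$ with $z\in T$ partition $\Z^d$. Describing the finite tiles is a hard problem already for $d=1$ \cite{Newman,CM}. Nevertheless, Benjamini, Kozma and Tzalik \cite{BKT} found the exponential growth rate of the number of tiles contained in the box $[n]^d=\{1,\ldots,n\}^d$.

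We know of two proofs of their upper bound. Both discard the small tiles by a binary entropy estimate, use a volume bound to show that few sets of translations need be considered, and then count the tiles for a fixed set of translations. The last step carries the difficulty. In \cite{BKT} it takes Shearer's inequality on a much larger box, a boundary estimate and an optimization. Ghosal, Lim and Tzalik \cite[Section 2]{GLT} gave a considerably shorter proof, which also reduces the error to a polynomial factor. They show that the tiles in question are maximal independent sets of a truncated Cayley graph, and then invoke the Moon--Moser theorem that a graph on $m$ vertices has at most $3^{m/3}$ such sets \cite{MM} (see \cite{Wood} for a short proof by induction).

We keep this outline, with the volume bound in the form used in \cite{GLT}, and do the last step directly. The new observation is that one tile describes all the others: it determines disjoint subsets of the box, and every tile with the same translations consists of one point from each of them. The upper bound is then the same kind of product as the lower bound. This argument is about as long as the reduction to the Moon--Moser theorem in \cite{GLT}, and it replaces both that reduction and the theorem. We also do without the entropy estimate for small tiles, so no outside result is used.

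As in \cite{BKT}, write $v_n=n^d$, and write $t_{n,d}$ for the number of tiles contained in $[n]^d$. We obtain the theorem of \cite{BKT} in the following explicit form.

\begin{theorem}\label{thm:main}
Suppose that $v_n\ge3$, and put $N=(3n)^d$. Then
\[
    3^{\lfloor v_n/3\rfloor}\le t_{n,d}\le N^{\sqrt N}\bigl(1+3^{v_n/3}\bigr).
\]
In particular, $t_{n,d}=(3^{1/3})^{v_n\pm o(v_n)}$ as $n\to\infty$, for each fixed $d\ge1$.
\end{theorem}

\section{Proof of Theorem \ref{thm:main}}

Throughout, $Q=[n]^d$.

\subsection{Lower bound}

We use the one-dimensional construction of \cite{BKT}, read in base $n$. The homomorphism $\varphi\colon\Z^d\to\Z$ given by $\varphi(x)=x_1+nx_2+\cdots+n^{d-1}x_d$ maps $Q$ bijectively onto $v_n$ consecutive integers. So, for $k=\lfloor v_n/3\rfloor$, each of the $k$ cosets of the subgroup $T=\varphi^{-1}(k\Z)$ has at least three points in $Q$. Picking one such point from every coset gives a tile with translation set $T$. Hence $t_{n,d}\ge3^k$.

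\subsection{Upper bound}

Say that a set $S\subseteq Q$ \emph{fits} a set $Z\subseteq\Z^d$ if the translates $S+z$, $z\in Z$, are pairwise disjoint and cover $Q$.

Given a tile $S\subseteq Q$, take a tiling by $S$ and let $Z$ consist of those of its translations $z$ for which $S+z$ meets $Q$. Then $S$ fits $Z$, and $Z\subseteq Q-Q$. The nonempty sets $S$, $Z$ and $S+Z$ therefore all lie in the box $B=\{1-n,\ldots,2n\}^d$, which has $N$ points. By disjointness,
\begin{equation}\label{eq:volume}
    |S|\,|Z|=|S+Z|\le N,
\end{equation}
so one of $S$ and $Z$ has at most $\sqrt N$ elements. The box $B$ has at most $N^{\sqrt N}$ nonempty subsets this small, since each is the set of entries of a sequence of length $\lfloor\sqrt N\rfloor$. Thus, with at most $N^{\sqrt N}$ exceptions, every tile in $Q$ fits one of at most $N^{\sqrt N}$ sets $Z$.

\begin{lemma}\label{lem:fit}
At most $3^{|Q|/3}$ sets fit any given $Z$.
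\end{lemma}

\begin{proof}
Let $R$ be a largest set that fits $Z$ (if no set fits, we are done), and put
\[
    A_y=(y-Z)\cap Q,\qquad y\in R.
\]
These $|R|$ sets are pairwise disjoint. Indeed, if $y-z=y'-z'$ with $y,y'\in R$ and $z,z'\in Z$, then $y+z'=y'+z$ lies in both $R+z'$ and $R+z$, so $z=z'$ and $y=y'$.

Any $S$ that fits $Z$ meets every $A_y$, because $y\in Q\subseteq S+Z$. Since $|S|\le|R|$, it consists of one point from each $A_y$ and nothing else. So the number of such $S$ is at most
\begin{equation}\label{eq:product}
    \prod_{y\in R}|A_y|\le\prod_{y\in R}3^{|A_y|/3}\le3^{|Q|/3}.
\end{equation}
Here we used $a^3\le3^a$ for positive integers $a$: this holds for $a=1,2,3$, and $(1+1/a)^3<3$ for $a\ge3$.
\end{proof}

Consequently $t_{n,d}\le N^{\sqrt N}+N^{\sqrt N}3^{v_n/3}$. For fixed $d$ we have $\sqrt N\log N=O(n^{d/2}\log n)=o(v_n)$, and Theorem \ref{thm:main} is proved.\qed

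\medskip

The sets $A_y$ come from \cite{BKT}, where $y$ ranges over a whole box and Shearer's inequality deals with their overlaps. Letting $y$ range over a tile removes the overlaps. The reason is the classical fact that a set which packs by $Z$ also packs by $-Z$, both conditions being $(R-R)\cap(Z-Z)=\{0\}$; see for instance \cite{SS}. The inequality $a^3\le3^a$ is also the source of the constant in \cite{BKT}.

The two remarks below are not needed for the theorem. They show that the lemma also gives the refinements obtained from the two earlier arguments.

\begin{remark}\label{rem:poly}
Separating small from large tiles at a constant density, as \cite{BKT,GLT} do, recovers the polynomial bound of \cite{GLT}. The number of sets $S\subseteq Q$ with $|S|\le v_n/9$ is at most
\[
    \sum_{S\subseteq Q}9^{v_n/9-|S|}=9^{v_n/9}(1+1/9)^{v_n}\le(9e)^{v_n/9},
\]
which is $o(3^{v_n/3})$ because $9e<27$. For every other tile, \eqref{eq:volume} gives $|Z|\le3^{d+2}$. Hence
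\[
    t_{n,d}\le(9e)^{v_n/9}+N^{3^{d+2}}3^{v_n/3}=n^{O_d(1)}3^{v_n/3}.
\]
\end{remark}

\begin{remark}
It is noted in \cite{BKT} that a uniformly random tile in $Q$ has $v_n/3+o(v_n)$ points with probability tending to $1$. The product \eqref{eq:product} gives $v_n/3+O_d(\log n)$. To see this, let $\theta$ be the supremum of $(a3^{-a/3})^{1/|a-3|}$ over positive integers $a\ne3$. These numbers are less than $1$ and tend to $3^{-1/3}$, so $3^{-1/3}\le\theta<1$. In the proof of Lemma \ref{lem:fit}, write $a_y=|A_y|$ and $u=v_n-\sum_y a_y\ge0$. Every $S$ that fits $Z$ has size $|R|$, so $v_n-3|S|=u+\sum_y(a_y-3)$. If this number has absolute value at least $s$, then
\[
    \prod_{y\in R}a_y\le3^{(v_n-u)/3}\,\theta^{\sum_y|a_y-3|}\le\theta^{s}3^{v_n/3}.
\]
Summing as in Remark \ref{rem:poly}, at most $(9e)^{v_n/9}+N^{3^{d+2}}\theta^s3^{v_n/3}$ tiles satisfy $\bigl|v_n-3|S|\bigr|\ge s$. By the lower bound, this is $o(t_{n,d})$ for $s=C\log n$ with $C=C(d)$ large enough.
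\end{remark}

\section{Concluding remarks}

The shape of $Q$ plays no part in Lemma \ref{lem:fit}, although commutativity does. Let $Q$ be any nonempty finite subset of an abelian group, and put $N=|Q+Q-Q|$. Then \eqref{eq:volume} still holds, and $S$ and $Z$ lie in the sets $Q$ and $Q-Q$, each of size at most $N$. So $Q$ contains at most $N^{\sqrt N}(1+3^{|Q|/3})$ tiles of the group.

For the box this allows $N=(3n-2)^d$. Since $3n-2<n^2$ for $n\ge3$, the estimate $t_{n,d}=(3^{1/3})^{v_n\pm o(v_n)}$ also holds when $n\ge3$ is fixed and $d\to\infty$. For $n=2$ the lower bound is still valid, but the upper bound becomes trivial.

\begin{question}
Does the cube $\{1,2\}^d$ contain $(3^{1/3})^{2^d+o(2^d)}$ tiles of $\Z^d$ as $d\to\infty$?
\end{question}

\end{document}
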